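\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\overset{d}{=}}
\newcommand{\ee}{\varepsilon}

\title[Discrete self-similar random fields]{On discrete self-similar random fields with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
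We study the stationary random fields on $\bZ^d$ that are fixed, up to a normalization $b(n)$, by all block-spin transformations. With no assumption on moments or dependence, we determine all possible normalizations: they are the products of positive powers of at most $d$ of the absolute values of $\bQ$. The main tool is a tail inequality, valid for every stationary field, which bounds sums over boxes by sums over cubes. We then determine in what sense these fixed points come from the continuum. Every fixed point with $b(n)=n^H$, $H>0$, extends to $\bR^d$, and every integrable fixed point is the sum of a continuum field and of lattice gradients of continuum fields of lower dimension. We also prove a Lamperti theorem for block spins, and a spectral representation which lists all Gaussian fixed points.
\end{abstract}

\maketitle

\section{Introduction}

By Lamperti's theorem \cite{lam}, the scaling limits of partial sums of stationary sequences are self-similar processes with stationary increments (ss-si processes). In statistical physics the same objects arise in several dimensions and on a lattice. Following Kadanoff's idea of block spins \cite{kad}, Sinai \cite{sin} and Dobrushin \cite{dob} studied the stationary fields $\{\xi_j\}_{j\in\bZ^d}$ which satisfy
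\begin{equation}\label{e:block}
\Big\{\sum_{i\in nj+\{0,\dots,n-1\}^d}\xi_i\Big\}_{j\in\bZ^d}\dd\{b(n)\xi_j\}_{j\in\bZ^d},\qquad n=1,2,\dots.
\end{equation}
These are the fixed points of the block-spin renormalization group.

Two questions are basic. Which normalizations $b$ are possible? And is a fixed point always the discretization of a field on the continuum? In \cite{dob,sin} the function $b$ is a power by definition. Lamperti-type theorems for random fields (see \cite{dav}) derive the power form from hypotheses on a continuum of parameter values, which a lattice field does not provide.

For $d=1$ the answers are due to Shen and Zhang \cite{sz}, after Gefferth et al.\ \cite{gef} had treated the second-order problem. Either $b\equiv1$, or $b(n)=|n|_p^H$ for a prime $p$, or $b(n)=n^H$, and in the last case the process extends uniquely to continuous time. The $p$-adic class is studied further in \cite{szap,szdec}. These arguments depend on the fact that the difference of two intervals with a common endpoint is an interval. For $d\geq2$ the difference of two cubes is not a cube, and \eqref{e:block} gives no direct control of the thin boxes of which it consists.

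In this paper we treat both questions in every dimension. We prove that the possible normalizations are exactly
\[
b(n)=\prod_{v\in S}|n|_v^{H_v},\qquad H_v>0,
\]
where $S$ is a set of \emph{at most $d$} places of $\bQ$. Nothing is assumed about moments or dependence. Mixed normalizations such as $n^H|n|_p^{H'}$ thus appear from dimension two on. They even occur in limit theorems for mixing Gaussian fields, with normalizing constants that tend to infinity without being regularly varying.

For the second question, we show that a fixed point with $b(n)=n^H$, $H>0$, always extends to an ss-si field on $\bR^d$. Unlike in dimension one, a stochastically continuous extension need not exist. For integrable fields we identify the whole obstruction. Every fixed point is the sum of a stochastically continuous field over $\prod_{v\in S}\bQ_v$ and of lattice gradients of such fields in fewer variables. The gradients vanish if $H_\infty>d-1$, and this threshold is sharp. The decomposition reduces the lattice problem to continuum fields; we do not classify the laws of the latter, except in the Gaussian case.

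These results rest on an inequality for arbitrary stationary fields: the tail of the sum over any box is bounded, up to constants depending only on $d$, by the tails of the sums over cubes of comparable diameter. It has deterministic relatives in discrepancy theory, namely Ruzsa's comparison of rectangles with squares \cite{ruz} and Drmota's mean-square comparison \cite{drm}. Without moments one cannot average over many cubes. We replace averaging by exact identities with boundedly many terms, together with the self-correction argument of Blum, Luby and Rubinfeld \cite{blr}.

Section 2 fixes the notation. Section 3 proves the inequality and the classification. Section 4 contains the embedding, the decomposition and a Lamperti theorem for block spins. Examples are given in Section 5, and the spectral representation in Section 6.

\section{Basic settings and notations}

Write $\bN=\{1,2,\dots\}$, $\bN_0=\bN\cup\{0\}$ and $\one=(1,\dots,1)$, and let $e_1,\dots,e_d$ be the standard basis. A \emph{place} $v$ is a prime or the symbol $\infty$. The corresponding absolute value and completion of $\bQ$ are $|\cdot|_v$ and $\bQ_v$, with $|p|_p=1/p$ and $\bQ_\infty=\bR$. For a finite set $S$ of places, put $\bQ_S=\prod_{v\in S}\bQ_v$. By weak approximation, the image of $\bQ$ is dense in $\bQ_S$. Once $S$ is fixed, convergence and boundedness of rationals refer to $\bQ_S$. If $S=\emptyset$ then $\bQ_S=\{0\}$, so every set is bounded and every sequence tends to $0$.

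Let $R$ be $\bZ$, $\bQ$ or $\bQ_S$. For a function $g$ on $R^d$ define
\[
T^xg(\cdot)=g(\cdot+x),\qquad T_i^s=T^{se_i},\qquad \Delta_t=\prod_{i=1}^d(T_i^{t_i}-1).
\]
We call $\Delta_tg(x)$ an increment with \emph{sides} $t_1,\dots,t_d$.

\begin{definition}
A real random field $X=\{X(t)\}_{t\in R^d}$ has \emph{stationary increments} if $\{\Delta_tX(x)\}_{t\in R^d}\dd\{X(t)\}_{t\in R^d}$ for every $x\in R^d$.
\end{definition}

Here $\dd$ is equality of finite-dimensional distributions. Such a field vanishes when some $t_i=0$, and the law of $|X(t)|$ does not depend on the signs of the $t_i$. For $R=\bZ$ these are exactly the partial sum fields of the stationary fields $\xi_j=\Delta_\one X(j)$; in particular $\xi_0=X(\one)$.

We often \emph{split} an increment by means of
\begin{equation}\label{e:split}
T_i^{s+s'}-1=(T_i^s-1)+T_i^s(T_i^{s'}-1).
\end{equation}
If each side is written as a finite sum, the increment becomes a sum of increments, one for each choice of a summand in every coordinate.

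\begin{definition}
A field $X$ on $\bZ^d$ with stationary increments is a \emph{discrete ss-si field} with \emph{scaling function} $b:\bN\to(0,\infty)$ if $\{X(nt)\}_t\dd\{b(n)X(t)\}_t$ for all $n\in\bN$. It is \emph{nontrivial} if $\bP(\xi_0\neq0)>0$.
\end{definition}

This is a restatement of \eqref{e:block}. For a nontrivial field $b$ is completely multiplicative, and we extend it to an even multiplicative function on $\bQ^\times$. The laws of $\{X(nt)/b(n)\}_{t\in n^{-1}\bZ^d}$ are consistent. Hence $X$ extends to $\bQ^d$, uniquely in law, with stationary increments and with
\begin{equation}\label{e:ss}
\{X(at)\}_t\dd\{b(a)X(t)\}_t
\end{equation}
for all rational $a>0$. We use this extension without further comment.

\section{Classification of discrete ss-si fields}

The main results of this section are the following two theorems.

\begin{theorem}\label{t:class}
A function $b$ is the scaling function of a nontrivial discrete ss-si field on $\bZ^d$ if and only if
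\begin{equation}\label{e:b}
b(n)=\prod_{v\in S}|n|_v^{H_v},\qquad n\in\bN,
\end{equation}
where $S$ is a set of at most $d$ places and $H_v>0$ for $v\in S$.
\end{theorem}

\begin{theorem}\label{t:box}
There is a constant $C=C(d)$ such that, for every field $X$ on $\bZ^d$ with stationary increments, all $N\in\bN$, $y>0$, and all $t\in\bZ^d$ with $\max_i|t_i|\leq N$,
\begin{equation}\label{e:box}
\bP(|X(t)|>Cy)\leq C\max_{N\leq n\leq CN}\bP(|X(n\one)|>y).
\end{equation}
\end{theorem}

We begin with two lemmas. The first is a linear recurrence among cubes whose sides form an arithmetic progression.

\begin{lemma}\label{l:rec}
Let $0\leq r\leq d$, $k=2^r$ and $m\in\bZ$. There are operators $c_0(m)=1,c_1(m),\dots,c_k(m)$, where $(-1)^jc_j(m)$ is a sum of $\binom kj$ translations, such that
\[
\sum_{j=0}^kc_j(m)\prod_{i\leq r}(T_i^{n+jm}-1)=0,\qquad n\in\bZ.
\]
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,r\}$ put $T_I^n=\prod_{i\in I}T_i^n$. Define the $c_j(m)$ by
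\[
P(z)=\prod_I(1-zT_I^{-m})=\sum_{j=0}^kc_j(m)z^j.
\]
Since $\prod_{i\leq r}(T_i^n-1)=\sum_I(-1)^{r-|I|}T_I^n$, the sum in the statement equals $\sum_I(-1)^{r-|I|}T_I^nP(T_I^m)$. Each $P(T_I^m)$ is zero.
\end{proof}

The second lemma combines the self-correction argument of \cite{blr} with the stability of additive maps \cite{hye}. What matters is that its constants do not depend on the group.

\begin{lemma}\label{l:blr}
Let $G$ be a finite abelian group, and let $Z(u)$, $u\in G$, be real random variables with
\[
\bP(|Z(u+w)-Z(u)-Z(w)|>y)\leq\ee,\qquad u,w\in G.
\]
Then $\bP(|Z(u)|>9y)\leq8\ee$ for every $u\in G$.
\end{lemma}

\begin{proof}
Call $(u,w)$ bad if $|Z(u+w)-Z(u)-Z(w)|>y$. Fix $u_0\in G$. Let $\delta$ be the proportion of bad pairs, and $\delta_0$ the proportion of $w$ for which $(u_0,w)$ is bad. By Markov's inequality, $\delta<1/6$ and $\delta_0<1/2$ outside an event of probability at most $8\ee$. We work with an outcome for which both bounds hold.

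Put $f_u(w)=Z(u+w)-Z(w)$. If neither $(u+w,w')$ nor $(u+w',w)$ is bad, then $|f_u(w)-f_u(w')|\leq2y$. By a suitable choice of $w'$, we obtain for each $u$ a number $g(u)$ such that $|f_u(w)-g(u)|\leq2y$ for all but a proportion $2\delta$ of the $w$. Now $f_{u+u'}(w)=f_u(u'+w)+f_{u'}(w)$ and $6\delta<1$, so
\[
|g(u+u')-g(u)-g(u')|\leq6y\qquad\text{for all }u,u'.
\]
Averaging over $u'$ gives $|g(u)|\leq6y$. Finally, since $2\delta+\delta_0<1$, some $w$ satisfies both $|Z(u_0)-f_{u_0}(w)|\leq y$ and $|f_{u_0}(w)-g(u_0)|\leq2y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:box}]
Let $\mathcal J$ be the ideal generated by $\Delta_\one$ in $\bZ[T_1^{\pm1},\dots,T_d^{\pm1}]$. For $A\in\mathcal J$ the field $AX$ is stationary. Call a family of operators $A\in\mathcal J$, indexed by integer parameters, \emph{small} if for every $\kappa\geq1$ there is $C=C(d,\kappa)$, independent of $X$, $N$ and $y$, such that
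\[
\bP(|AX(0)|>Cy)\leq C\max_{N\leq n\leq CN}\bP(|X(n\one)|>y)
\]
whenever the parameters are at most $\kappa N$ in absolute value. A signed sum of boundedly many translates of small families is small.

We prove by downward induction on $r$ that, for some $Q=Q(d,r)\in\bN$, the family
\begin{equation}\label{e:ind}
\prod_{i\leq r}(T_i^n-1)\prod_{i>r}(T_i^{t_i}-1),\qquad n\geq N,\quad n\equiv1\ (\mathrm{mod}\ Q),\quad t_i\in\bZ,
\end{equation}
is small. For $r=d$ this holds with $Q=1$, and the case $r=0$ is the theorem. Assume it for some $r\geq1$. Put $U=T_r$, $k=2^{r-1}$ and
\[
D_n=\prod_{i<r}(T_i^n-1)\prod_{i>r}(T_i^{t_i}-1),
\]
so that $(U^n-1)D_n$ is small. Below, $n$ is always as in \eqref{e:ind}.

\emph{Step 1.} Let $m\in Q\bN_0$. By Lemma \ref{l:rec}, $\sum_{j=0}^kc_j(m)D_{n+jm}=0$. Hence for $0\leq l\leq k$,
\[
E_l:=\sum_{j=0}^kc_j(m)U^{ljm}D_{n+jm}=U^{-ln}\sum_{j=0}^kc_j(m)(U^{l(n+jm)}-1)D_{n+jm}.
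\]
The operator $(U^{l(n+jm)}-1)D_{n+jm}$ is a sum of $l$ translates of $(U^{n+jm}-1)D_{n+jm}$, so $E_l$ is small. Write $g(z)=\prod_{j=1}^k(z-U^{jm})=\sum_lg_lz^l$. Then
\[
\sum_{l=0}^kg_lE_l=\sum_{j=0}^kc_j(m)g(U^{jm})D_{n+jm}=g(1)D_n.
\]
Thus $G(m)D_n$ is small, where
\[
G(m)=\prod_{j=1}^k(1-U^{jm})=\sum_{j=0}^K\gamma_jU^{jm},\qquad K=\frac{k(k+1)}2.
\]
The integers $\gamma_j$ depend only on $k$, and $\gamma_0=1$.

\emph{Step 2.} We eliminate the terms with $j\geq1$, as in the classical treatment of Fr\'echet's functional equation. For $h_1,\dots,h_K\in Q\bN_0$,
\begin{align*}
\sum_{J\subset\{1,\dots,K\}}(-1)^{|J|}U^{-\sum_{l\in J}lh_l}\,G\Big(\sum_{l\in J}h_l\Big)
&=\sum_{j=0}^K\gamma_j\prod_{l=1}^K(1-U^{(j-l)h_l})\\
&=\prod_{l=1}^K(1-U^{-lh_l}).
\end{align*}
Put $M=K!\,Q$. Taking $h_l=|s_l|/l$, we see that the family
\begin{equation}\label{e:order}
\prod_{l=1}^L(U^{s_l}-1)\,D_n,\qquad s_1,\dots,s_L\in M\bZ,
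\end{equation}
is small for $L=K$.

\emph{Step 3.} Suppose \eqref{e:order} is small for some $L\geq2$. Put $A=\prod_{l\leq L-2}(U^{s_l}-1)D_n$ and $Z(u)=(U^{Mu}-1)AX(0)$. Then
\begin{align*}
Z(u+w)-Z(u)-Z(w)&=(U^{Mu}-1)(U^{Mw}-1)AX(0),\\
Z(u+n)-Z(u)&=U^{Mu}(U^{Mn}-1)AX(0).
\end{align*}
The first operator on the right is small by assumption, and the second because $(U^n-1)D_n$ is small. So Lemma \ref{l:blr} applies to the restriction of $Z$ to $\{0,\dots,n-1\}$, viewed as the group $\bZ/n\bZ$. It shows that $(U^{Mu}-1)A$ is small for $0\leq u<n$. Since $n\geq N$, boundedly many uses of the second identity extend this to $|u|\leq\kappa N$. Hence \eqref{e:order} is small for $L-1$, and by iteration for $L=1$.

\emph{Step 4.} Let $n\equiv1\pmod M$. Any $t_r\in\bZ$ can be written as $s+jn$ with $0\leq j<M$ and $s\in M\bZ$. By \eqref{e:split} and Step 3, $(U^{t_r}-1)D_n$ is small. This is \eqref{e:ind} for $r-1$, with modulus $M$.
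\end{proof}

We turn to the scaling function. The recurrence takes the place of the triangle inequality in the usual proof of Ostrowski's theorem.

\begin{proposition}\label{p:ost}
The scaling function of a nontrivial discrete ss-si field has the form \eqref{e:b} for some finite set $S$.
\end{proposition}

\begin{proof}
Let $k=2^d$. By Lemma \ref{l:rec}, $X(n\one)$ is a signed sum of fewer than $2^k$ variables, each distributed as $b(n+jm)\xi_0$ for some $1\leq j\leq k$. Choose $\ee,y>0$ with $2^k\bP(|\xi_0|>y)<\bP(|\xi_0|>\ee)$. With positive probability, $|X(n\one)|>\ee b(n)$ while each summand is at most $yb(n+jm)$ in absolute value. So, with $C=2^ky/\ee$,
\begin{equation}\label{e:ap}
b(n)\leq C\max_{1\leq j\leq k}b(n+jm),\qquad n\in\bN,\ m\in\bN_0.
\end{equation}

Put $f(p)=\log_pb(p)$. Let $p_1,\dots,p_k$ be any distinct primes larger than $k$, and let $\gamma>\max_jf(p_j)$. Choose powers $q_j>1$ of $p_j$ so large that $C2^{|\gamma|}b(q_j)\leq q_j^\gamma$, and put $q=q_1\cdots q_k$.

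Let $n\geq kq$. By the Chinese remainder theorem there is $0\leq m<q$ with $q_j\mid n+jm$ for all $j$. The integers $n_j=(n+jm)/q_j$ satisfy $n/q_j\leq n_j\leq2n/q_j<n$. Hence \eqref{e:ap} gives
\[
\frac{b(n)}{n^\gamma}\leq C\max_jb(q_j)\Big(\frac{n_j}n\Big)^\gamma\frac{b(n_j)}{n_j^\gamma}\leq\max_j\frac{b(n_j)}{n_j^\gamma}.
\]
By induction $b(n)/n^\gamma$ is bounded. Taking for $n$ the powers of a prime $p$, we get $f(p)\leq\gamma$.

Thus $H_\infty:=\sup_pf(p)$ is finite, and it is attained in every set of $k$ primes larger than $k$. So $H_p:=H_\infty-f(p)\geq0$ vanishes for all but finitely many $p$, and $b(n)=n^{H_\infty}\prod_p|n|_p^{H_p}$. Finally, \eqref{e:ap} with $n=1$ gives $1\leq C\max_j(1+jm)^{H_\infty}$ for all $m$, so $H_\infty\geq0$. Take $S=\{v:H_v>0\}$.
\end{proof}

From now on $S$ and $H_v$ refer to the field under discussion, with $H_v=0$ for $v\notin S$. Formula \eqref{e:b} defines $b$ on $\bQ_S^\times$. We also define the continuous function
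\[
F(t)=\prod_{v\in S}\max_{1\leq i\leq d}|t_i|_v^{H_v},\qquad t\in\bQ_S^d.
\]

\begin{corollary}\label{c:tail}
For a nontrivial discrete ss-si field there is a constant $C$ such that
\[
\bP(|X(t)|>CF(t)y)\leq C\,\bP(|\xi_0|>y),\qquad t\in\bQ^d,\ y>0.
\]
\end{corollary}

\begin{proof}
By \eqref{e:ss} and $F(at)=b(a)F(t)$, we may assume that $t$ is a primitive integer vector. Then $F(t)=N^{H_\infty}$, where $N=\max_i|t_i|$. Apply Theorem \ref{t:box}, and note that $b(n)\leq(CN)^{H_\infty}$ for $n\leq CN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
Sufficiency is Example \ref{ex:prod}. For necessity, by Proposition \ref{p:ost} it remains to exclude $|S|>d$.

Let $\epsilon_v\in\bQ_S$ have component $1$ at $v$ and $0$ elsewhere. By weak approximation there are rationals $u_v^{(j)}$ such that
\begin{equation}\label{e:idem}
\sum_{v\in S}u_v^{(j)}=1,\qquad u_v^{(j)}\to\epsilon_v\quad\text{as }j\to\infty.
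\end{equation}
Split every side of $\xi_0=X(\one)$ accordingly. This gives one increment for each map $\sigma:\{1,\dots,d\}\to S$, with sides $u^{(j)}_{\sigma(1)},\dots,u^{(j)}_{\sigma(d)}$. If $|S|>d$, then $\sigma$ omits some $w\in S$. All the sides tend to $0$ at $w$ and stay bounded at the other places of $S$, so the value of $F$ tends to $0$. By Corollary \ref{c:tail}, each of these $|S|^d$ increments tends to $0$ in probability. Hence $\xi_0=0$ almost surely, a contradiction.
\end{proof}

\section{Continuum embedding and scaling limits}

Let $X$ be a nontrivial discrete ss-si field. An \emph{ss-si field on $\bQ_S^d$} is a field with stationary increments which satisfies \eqref{e:ss} for all $a$ in
\[
\Gamma=\{a\in\bQ_S^\times:a_\infty>0\text{ if }\infty\in S\}.
\]
We call $X$ \emph{continuous} if it is uniformly continuous in probability on bounded subsets of $\bQ^d$. By \eqref{e:split}, this means that $X(t)\to0$ in probability whenever $t$ stays bounded and one of its coordinates tends to $0$. In that case $X$ has a unique stochastically continuous extension to $\bQ_S^d$. The extension is ss-si, since the positive rationals are dense in $\Gamma$.

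\begin{theorem}\label{t:embed}
Let $X$ be a nontrivial discrete ss-si field on $\bZ^d$.
\begin{enumerate}
\item If $\infty\in S$, then $X$ is equal in law to the restriction of an ss-si field on $\bQ_S^d$. In particular, if $b(n)=n^H$ with $H>0$, then $X$ extends to an ss-si field on $\bR^d$.
\item If $|S|=d$, then $X$ is continuous, and its continuous extension satisfies
\[
X(t)=\sum_\sigma X(\epsilon_{\sigma(1)}t_1,\dots,\epsilon_{\sigma(d)}t_d)\quad\text{a.s.},
\]
where $\sigma$ runs over the bijections $\{1,\dots,d\}\to S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $C$ be as in Corollary \ref{c:tail}. Let $\mathcal K$ be the set of laws of fields $Y$ on $\bQ_S^d$ which vanish on the coordinate hyperplanes and satisfy, for all $x\in\bQ_S^d$,
\begin{itemize}
\item[(a)] $\bP(|\Delta_tY(x)|>Czy)\leq C\bP(|\xi_0|>y)$ for all $t\in\bQ_S^d$, $z>F(t)$ and $y>0$;
\item[(b)] $\{\Delta_{at}Y(x)\}_{t\in\bZ^d}\dd\{b(a)X(t)\}_{t\in\bZ^d}$ for all $a\in\Gamma$.
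\end{itemize}
In the topology of convergence of finite-dimensional distributions, $\mathcal K$ is closed and convex. By (a) and Tychonoff's theorem it is compact.

To see that $\mathcal K\neq\emptyset$, take a net of $\bQ$-linear maps $\varphi:\bQ_S\to\bQ$ with $\varphi(u)\to u$ for every $u$. Such a net exists: given finitely many elements of $\bQ_S$, approximate a basis of their $\bQ$-span by rationals, and extend linearly. Put $Y_\varphi(t)=X(\varphi(t))$, where $\varphi$ acts on each coordinate. Then $\Delta_tY_\varphi(x)=\Delta_{\varphi(t)}X(\varphi(x))$. By Corollary \ref{c:tail} the laws of $Y_\varphi$ have a cluster point, and it satisfies (a). It also satisfies (b), because $\varphi(at)=\varphi(a)t$ for $t\in\bZ^d$, the number $\varphi(a)$ is eventually positive, and $b(\varphi(a))\to b(a)$.

The maps $Y\mapsto\{\Delta_tY(x)\}_t$ induce commuting continuous affine maps of $\mathcal K$. By the Markov--Kakutani theorem, their common fixed points form a nonempty compact convex set. The commuting maps $Y\mapsto b(a)^{-1}Y(a\,\cdot)$, $a\in\Gamma$, preserve this set, so they have a common fixed point in it. This is the required law.

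(2) Let $t^{(j)}\in\bQ^d$ be bounded with, say, $t_1^{(j)}\to0$. For $i\geq2$, split the side $t_i^{(j)}$ as $\sum_vu_v^{(j)}t_i^{(j)}$, using \eqref{e:idem}. In each resulting increment these $d-1$ sides omit a place of $S$, at which all $d$ sides therefore tend to $0$. By Corollary \ref{c:tail}, $X(t^{(j)})\to0$ in probability. So $X$ is continuous, and its extension has $X(t)=0$ almost surely whenever $F(t)=0$.

Now split $t_i=\sum_v\epsilon_vt_i$. Only the increments $\Delta_{t^\sigma}X(x)$ with $t_i^\sigma=\epsilon_{\sigma(i)}t_i$ and $\sigma$ bijective survive. In such a term, $x_i$ has component $0$ at $\sigma(i)$. Let $t'$ be obtained from $t^\sigma$ by replacing its $i$-th entry with $x_i$. Then $F(t')=0$ and
\[
(T_i^{x_i}-1)\Delta_{t^\sigma}=(T_i^{t_i^\sigma}-1)\Delta_{t'}.
\]
So we may replace each $x_i$ by $0$ without changing the increment.
\end{proof}

When $|S|<d$, continuity can fail (Example \ref{ex:disc}). To describe how, we realize $X$ on the space $\Omega$ of functions on $\bQ^d$ which vanish on the coordinate hyperplanes. The maps
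\[
(\theta_x\omega)(t)=\Delta_t\omega(x),\qquad(\delta_a\omega)(t)=b(a)^{-1}\omega(at),\qquad x\in\bQ^d,\ a\in\bQ_{>0},
\]
preserve $\bP$, and $\theta_x\delta_a=\delta_a\theta_{ax}$. For a random variable $f$ we write $T^xf=f\circ\theta_x$. On increments of $X$ this agrees with the earlier meaning of $T^x$.

\begin{theorem}\label{t:dec}
Let $X$ be a nontrivial discrete ss-si field with $\bE|\xi_0|<\infty$. Then
\begin{equation}\label{e:dec}
X(t)=\sum_{I\subset\{1,\dots,d\}}\ \prod_{i\in I}(T_i^{t_i}-1)\,Z_I(t_{I^c}),\qquad t\in\bQ^d,
\end{equation}
where each $Z_I$ is a continuous integrable ss-si field in $d-|I|$ variables, defined on $\Omega$, with scaling function $b$. Moreover, $Z_I=0$ unless $d-|I|\geq\max(|S|,H_\infty)$. In particular, $X$ is continuous if $H_\infty>d-1$.
\end{theorem}

At $t=\one$, formula \eqref{e:dec} writes $\xi$ as the discretization of $Z_\emptyset$ plus lattice gradients of stationary fields attached to the faces of lower dimension. If $S=\{\infty\}$, then $\partial_1\cdots\partial_dZ_\emptyset$ is a self-similar generalized field in the sense of \cite{dob}.

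The proof uses some averaging sets. Let $q_n$ be the largest divisor of $n!$ with no prime factor in $S$. Put $\Phi_n=q_n^{-1}\bZ\cap[0,L_n)$, where $L_n=1$ if $\infty\in S$ and $L_n=n$ otherwise. Then $\bigcup_n\Phi_n$ is bounded. If $|s|_p\leq1$ for all primes $p\in S$, then $|\Phi_n\triangle(\Phi_n+s)|\leq2|s|_\infty|\Phi_n|/L_n$ for large $n$. Hence
\begin{equation}\label{e:folner}
\eta(s):=\limsup_{n\to\infty}\frac{|\Phi_n\triangle(\Phi_n+s)|}{|\Phi_n|}\longrightarrow0\qquad\text{as }s\to0.
\end{equation}

The functions $f\in L^1$ with $\|T_i^sf-f\|_1\to0$ as $s\to0$ form a closed vector sublattice containing the constants. It therefore equals $L^1(\mathcal F_i)$ for a $\sigma$-field $\mathcal F_i$. For $J\subset\{1,\dots,d\}$, call $c:\bQ^J\to L^1$ a \emph{tame cocycle} if it maps bounded sets to uniformly integrable sets and satisfies
\[
c(s+u,t')=c(s,t')+T_i^sc(u,t')
\]
in each variable $i\in J$, where $t'$ denotes the other variables.

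\begin{lemma}\label{l:coc}
Let $E\subset L^1$ be a closed subspace invariant under all $T^x$, let $c:\bQ^J\to E$ be a tame cocycle, and let $i\in J$. Then
\[
c(s,t')=c'(s,t')+(T_i^s-1)g(t'),
\]
where $g:\bQ^{J\setminus\{i\}}\to E$ is a tame cocycle, $c'(s,t')\in E\cap L^1(\mathcal F_i)$, and $\|c'(s,t')\|_1\to0$ as $s\to0$, uniformly for bounded $t'$.
\end{lemma}

\begin{proof}
By the Dunford--Pettis theorem and a diagonal argument, along a subsequence the averages $-|\Phi_n|^{-1}\sum_{u\in\Phi_n}c(u,t')$ converge weakly for every $t'$. Call the limit $g(t')$. Uniform integrability passes to weakly closed convex hulls, so $g$ is a tame cocycle with values in $E$.

The variable $c'(s,t')=c(s,t')-(T_i^s-1)g(t')$ is the weak limit of
\[
|\Phi_n|^{-1}\sum_{u\in\Phi_n}\big(c(s+u,t')-c(u,t')\big).
\]
Its norm is therefore $O(\eta(s))$, uniformly for bounded $(s,t')$. Since $c'$ satisfies the cocycle identity in $s$,
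\[
(T_i^s-1)c'(u,t')=(T_i^u-1)c'(s,t')\to0\qquad\text{as }s\to0.
\]
Thus $c'(u,t')\in L^1(\mathcal F_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
Each $\mathcal F_i$ is invariant under all $\theta_x$ and $\delta_a$, so $P_i=\bE(\cdot\mid\mathcal F_i)$ commutes with these maps. In particular $P_j$ preserves the range of $P_i$. As both are orthogonal projections on $L^2$, they commute. Let
\[
\Pi_I=\prod_{i\in I}(1-P_i)\prod_{i\notin I}P_i,\qquad E_I=\Pi_IL^1.
\]
Then $X=\sum_I\Pi_IX$. By Corollary \ref{c:tail}, $X$ is a tame cocycle, and hence so is $\Pi_IX$.

Apply Lemma \ref{l:coc} with $E=E_I$, successively in the variables $i\in I$. Each time $c'=0$, because $E_I\cap L^1(\mathcal F_i)=\{0\}$. We obtain a tame cocycle $Z_I:\bQ^{I^c}\to E_I$ with
\begin{equation}\label{e:ZI}
\Pi_IX(t)=\prod_{i\in I}(T_i^{t_i}-1)Z_I(t_{I^c}).
\end{equation}
This proves \eqref{e:dec}, and the cocycle identities show that $Z_I$ has stationary increments.

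A function invariant under all $T_i^s$ lies in $L^1(\mathcal F_i)$. So \eqref{e:ZI} determines $Z_I$ among the $E_I$-valued functions. We have $\Pi_IX(at)=b(a)(\Pi_IX(t))\circ\delta_a$ and $(T^xf)\circ\delta_a=T^{ax}(f\circ\delta_a)$. Uniqueness then gives $Z_I(at)=b(a)Z_I(t)\circ\delta_a$, so $Z_I$ is self-similar.

Next we claim that every tame cocycle $c:\bQ^J\to E_I$ with $J\subset I^c$ is uniformly continuous in $L^1$ on bounded sets. We use induction on $|J|$, the case $J=\emptyset$ being trivial. Apply Lemma \ref{l:coc} in a variable $i\in J$. By the induction hypothesis, $g$ maps bounded sets to totally bounded subsets of $E_I\subset L^1(\mathcal F_i)$. Hence $(T_i^s-1)g(t')\to0$ as $s\to0$, uniformly for bounded $t'$, and the same holds for $c(s,t')$. Since $i$ is arbitrary, the claim follows. In particular $Z_I$ is continuous.

Finally, suppose $Z_I\neq0$. If $|I|=d$, then $Z_I\dd b(a)Z_I$, which forces $S=\emptyset$. Otherwise Theorem \ref{t:class} gives $|S|\leq d-|I|$. Also
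\[
b(n)\bE|Z_I(\one)|=\bE|Z_I(n\one)|\leq n^{d-|I|}\bE|Z_I(\one)|,
\]
and taking for $n$ a prime outside $S$ gives $H_\infty\leq d-|I|$.
\end{proof}

We end this section with a Lamperti theorem. It assumes convergence at integer points only, that is, convergence of the block spins.

\begin{theorem}\label{t:lam}
Let $Y$ be a field on $\bZ^d$ with stationary increments, and let $\beta(N)>0$. Suppose that $\{Y(Nt)/\beta(N)\}_{t\in\bZ^d}$ converges in finite-dimensional distributions to a field $X$, and that $\bP(X(n\one)\neq0)>0$ for all $n\in\bN$.
\begin{enumerate}
\item $X$ is a discrete ss-si field, and $\beta(nN)/\beta(N)\to b(n)$, with $b$ as in Theorem \ref{t:class}.
\item Suppose that $b(n)=n^H$ with $H>0$, and that $X$ is continuous, as is the case if $\bE|\xi_0|<\infty$ and $H>d-1$. Then $\beta$ is regularly varying with index $H$, and $\{Y(\lfloor Nt\rfloor)/\beta(N)\}_{t\in\bR^d}$ converges in finite-dimensional distributions to the continuous extension of $X$.
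\end{enumerate}
\end{theorem}

\begin{proof}
The field $Y(nN\,\cdot)$ converges to $X(n\,\cdot)$ when divided by $\beta(N)$, and to $X$ when divided by $\beta(nN)$. Part (1) follows from convergence of types and Theorem \ref{t:class}.

For (2), put $\beta^*(N)=\max_{n\leq N}\beta(n)$ and $k=2^d$. The proof of \eqref{e:ap}, with step $-\lfloor n/2k\rfloor$, shows that $\beta(n)\leq C\beta^*(n-\lfloor n/2k\rfloor)$ for large $n$. Hence $\beta^*(\kappa N)=O(\beta^*(N))$ for every $\kappa\in\bN$. We claim that for all $\kappa\in\bN$ and $\delta>0$,
\begin{equation}\label{e:thin}
\lim_{n\to\infty}\limsup_{N\to\infty}\ \sup_{\substack{\max_i|t_i|\leq\kappa N\\ \min_i|t_i|\leq N/n}}\bP(|Y(t)|>\delta\beta^*(N))=0.
\end{equation}

Assume $N\geq n^2$, $t_i\geq0$ and, say, $t_1\leq N/n$. Split each of the other sides into a multiple of $n$ and a remainder less than $n$. For each of the $2^{d-1}$ resulting increments there is a set $I\ni1$ such that the sides indexed by $I$ are at most $N/n$, and the others are multiples of $n$. Let $u_I$ have coordinates $1/n$ on $I$ and $1$ elsewhere. Let $Y^I$ be obtained from $Y$ by multiplying the arguments outside $I$ by $n$. Our increment is an increment of $Y^I$ with sides at most $N'=\lceil\kappa N/n\rceil$, up to a translation.

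By Theorem \ref{t:box}, its tail is controlled by those of $Y^I(m\one)=Y(mnu_I)$ for $N'\leq m\leq CN'$. As $m\to\infty$, $Y(mnu_I)/\beta(mn)$ converges in law to $X(u_I)$. Moreover $\beta(mn)=O(\beta^*(N))$, with a constant independent of $n$. So the upper limit in \eqref{e:thin} is at most
\[
C'\max_{I\neq\emptyset}\bP(|X(u_I)|\geq\delta/C'),
\]
with $C'$ independent of $n$. By continuity of $X$ this tends to $0$, which proves \eqref{e:thin}.

Suppose that $n_N/N$ and $n_N'/N$ have the same positive limit along a sequence of $N$. By \eqref{e:thin}, $(Y(n_N\one)-Y(n_N'\one))/\beta^*(N)\to0$ in probability. Comparing limit laws along subsequences gives $(\beta(n_N)-\beta(n_N'))/\beta^*(N)\to0$. Thus the functions $g_N(\lambda)=\beta(\lceil\lambda N\rceil)/\beta^*(N)$ are bounded and asymptotically equicontinuous on compact subsets of $(0,\infty)$.

Any subsequential limit $g$ is continuous, and by (1) it satisfies $g(n\lambda)=n^Hg(\lambda)$. So $g(\lambda)=c\lambda^H$. Since $\beta(2n)/\beta(n)\to2^H>1$, for large $N$ the maximum defining $\beta^*(N)$ is attained in $(N/2,N]$. Hence $\max_{[1/2,1]}g=1$, and $c=1$. This proves that $\beta(N)\sim\beta^*(N)$ and that $\beta$ is regularly varying with index $H$.

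For $t\in n^{-1}\bZ^d$, the vector $\lfloor Nt\rfloor-\lfloor N/n\rfloor nt$ stays bounded. So \eqref{e:thin} and regular variation give the convergence on $\bQ^d$. By \eqref{e:thin} and continuity of $X$, it extends to $\bR^d$.
\end{proof}

\section{Examples of discrete ss-si fields}

The first example completes the proof of Theorem \ref{t:class}.

\begin{example}\label{ex:prod}
In dimension one, each function $|n|_v^H$ with $H\geq0$ is a scaling function. For $H=0$ take $\zeta_t-\zeta_0$, where the $\zeta_t$ are independent standard normal variables. For $v=\infty$ take fractional Brownian motion if $0<H\leq1$, and a symmetric $1/H$-stable L\'evy process if $H>1$. For $v=p$ take \cite[Example 4.1]{sz}. If $X_1,\dots,X_d$ are independent processes of these kinds, then
\[
X(t)=X_1(t_1)\cdots X_d(t_d)
\]
is a nontrivial discrete ss-si field. Its scaling function is the product of theirs, and every function allowed by Theorem \ref{t:class} arises in this way.
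\end{example}

\begin{example}\label{ex:disc}
Let $d\geq2$ and $0<H\leq d-1$. In Example \ref{ex:prod}, let $X_1,\dots,X_{d-1}$ be fractional Brownian motions of index $H/(d-1)$, and let $X_d(t)=\zeta_t-\zeta_0$. Then $b(n)=n^H$ and all moments are finite. However, $X(1,\dots,1,s)$ has the same law for all rational $s\neq0$, so $X$ is not continuous. Thus the threshold $d-1$ in Theorem \ref{t:dec} is sharp. With a stable factor we get the same behavior for every $H>0$, so the last assertion of that theorem also needs its moment assumption.
\end{example}

In Example \ref{ex:prod} the $p$-adic factors are almost periodic. The next example shows that a mixed normalization can arise from a field with no periodic component. We write $e(x)=e^{2\pi ix}$.

\begin{example}\label{ex:mix}
Let $d=2$, let $p$ be a prime, and let $0<2H'<H<1$. Put $\nu=\sum_{m\geq1}p^{-2mH'}\nu_m$, where $\nu_m$ is the uniform law on $\{\ell/p^m:0<\ell<p^m,\ p\nmid\ell\}$. Let $G$ be an isotropic complex Gaussian random measure on $\bR\times[0,1)\times[0,1]$ with control measure $|\lambda|^{-1-2H}d\lambda\,\nu(d\mu)\,du$. For $t\in\bZ^2$ define
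\begin{align*}
X(t)&=\operatorname{Re}\int(e(t_1\lambda)-1)(e(t_2\mu)-1)\,dG,\\
Y(t)&=\operatorname{Re}\int(e(t_1\lambda)-1)(e(t_2(\mu+u\lambda^2))-1)\,dG.
\end{align*}
Both fields have stationary increments. Away from $0$, the image of $\nu$ under multiplication by $n$ modulo $1$ is $|n|_p^{2H'}\nu$. Hence $X$ is a discrete ss-si field with $b(n)=n^H|n|_p^{H'}$.

For each $\mu$, the map $(\lambda,u)\mapsto(\lambda,\mu+u\lambda^2)$ has nonzero Jacobian when $\lambda\neq0$. So the stationary Gaussian field $\Delta_\one Y$ has a spectral density, and is therefore mixing. For fixed $t$,
\[
\bE|Y(Nt)-X(Nt)|^2\leq C\int\min(1,N^2\lambda^4)|\lambda|^{-1-2H}d\lambda=O(N^H),
\]
whereas $b(N)^2\geq N^{2H-2H'}$ and $2H-2H'>H$. Thus $Y(N\,\cdot)/b(N)$ converges to $X$. The normalizing constants $N^H|N|_p^{H'}$ tend to infinity and are not regularly varying.
\end{example}

\section{Spectral representation}

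We now assume $\bE\xi_0^2<\infty$ and describe all possible covariances. Let $R_i$ be the projection onto the functions invariant under all $T_i^s$. The $R_i$ commute with each other and with all $\theta_x$ and $\delta_a$. Moreover $R_iX(t)$ is additive in $t_i$, hence linear over $\bQ$. So $X$ is an orthogonal sum
\begin{equation}\label{e:drift}
X(t)=\sum_{J\subset\{1,\dots,d\}}\Big(\prod_{i\in J}t_i\Big)X^J(t_{J^c}),
\end{equation}
where $X^J$ is ss-si with scaling function $n^{-|J|}b(n)$, and $R_iX^J=0$ for $i\notin J$. It is therefore enough to treat \emph{drift-free} fields, those with $R_iX=0$ for all $i$.

Let $\Sigma$ be the compact group of characters of the discrete group $\bQ^d$. For $\chi\in\Sigma$ put
\[
(a\chi)(x)=\chi(ax),\qquad K_t(\chi)=\prod_{i=1}^d(\chi(t_ie_i)-1).
\]
The set $\Sigma^\circ=\bigcup_t\{K_t\neq0\}$ consists of the characters which are nontrivial on every coordinate axis.

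Let $W$ be a linear subspace of $\bQ^d$. The characters of $W$ which are continuous in the topology of $\bQ_S^d$ form a copy of $\bQ_S^{\dim W}$. Let $W^*$ be the open subset of those that are nontrivial on each coordinate axis contained in $W$. For $\lambda\in W^*$, let $m_{W,\lambda}$ be the law of a uniformly chosen extension of $\lambda$ to $\bQ^d$. It is characterized by
\begin{equation}\label{e:m}
\int\chi(x)\,m_{W,\lambda}(d\chi)=\begin{cases}\lambda(x),&x\in W,\\0,&x\notin W.\end{cases}
\end{equation}
On an axis not contained in $W$ this random character is Haar distributed. Hence $m_{W,\lambda}(\Sigma^\circ)=1$.

\begin{theorem}\label{t:spec}
Let $b$ be as in \eqref{e:b}. Every square integrable drift-free discrete ss-si field with scaling function $b$ satisfies
\begin{equation}\label{e:spec}
\bE X(t)X(t')=\sum_W\int_{W^*}\int_\Sigma K_t\overline{K_{t'}}\,dm_{W,\lambda}\,\rho_W(d\lambda).
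\end{equation}
Here $W$ runs over the linear subspaces of $\bQ^d$, and $\rho_W$ is a Radon measure on $W^*$ with
\begin{equation}\label{e:hom}
\rho_W(aB)=b(a)^{-2}\rho_W(B)
\end{equation}
for all $a\in\bQ_S^\times$ and Borel sets $B$. Conversely, for any such measures for which \eqref{e:spec} is finite at $t=t'=\one$, it is the covariance of a centered Gaussian drift-free discrete ss-si field with scaling function $b$.
\end{theorem}

Together with \eqref{e:drift}, this lists all Gaussian fixed points of \eqref{e:block}. By \eqref{e:m}, the term indexed by $W$ describes independent continuum fields on the parallel translates of $W$. For $S=\{\infty\}$, the term $W=\bQ^d$ gives the fields of Sinai \cite{sin} and Dobrushin \cite{dob}. Gaussian fields with power normalization were studied further by Major \cite{maj}, and we claim no priority for that special case. For $d=1$ and $S=\{p\}$ we recover the spectrum found in \cite{gef,sz}.

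\begin{proof}[Proof of Theorem \ref{t:spec}]
Let $\sigma_{t,t'}$ be the spectral measure on $\Sigma$ of the pair $X(t),X(t')$ under the unitary group $\{T^x\}$. Since $X$ is drift-free, it is carried by $\Sigma^\circ$. The identity $\Delta_u\Delta_t=\Delta_t\Delta_u$ gives
\[
|K_u|^2\sigma_{t,t'}=K_t\overline{K_{t'}}\,\sigma_{u,u}.
\]
So the measures $|K_u|^{-2}\sigma_{u,u}$ on the sets $\{K_u\neq0\}$ fit together. They define the unique measure $\sigma$ on $\Sigma^\circ$ with $\sigma_{t,t'}=K_t\overline{K_{t'}}\,\sigma$ for all $t,t'$. By uniqueness, \eqref{e:ss}, and the fact that $X$ is real,
\begin{equation}\label{e:sig}
\int f(a\chi)\,\sigma(d\chi)=b(a)^2\int f\,d\sigma,\qquad a\in\bQ^\times,\ f\geq0.
\end{equation}

For $\chi\in\Sigma$, let $W(\chi)$ be the set of $w\in\bQ^d$ for which $s\mapsto\chi(sw)$ is continuous. This is a linear subspace on which $\chi$ is continuous, and $W(a\chi)=W(\chi)$. The countably many Borel sets $\{W(\chi)=W\}$ partition $\Sigma$. Let $\sigma_W$ be the restriction of $\sigma$ to one of them; it satisfies \eqref{e:sig}. Let $\rho_W$ be the image of $\sigma_W$ under $\chi\mapsto\chi|_W$, and put
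\[
\sigma_W'=\int m_{W,\lambda}\,\rho_W(d\lambda).
\]
To prove \eqref{e:spec} we must show that $\sigma_W'=\sigma_W$.

For any character $\psi$ of $\bQ$,
\[
|\psi(s)-1|\,\limsup_{n\to\infty}\Big|\frac1{|\Phi_n|}\sum_{u\in\Phi_n}\psi(u)\Big|\leq\eta(s).
\]
By \eqref{e:folner}, the averages of a discontinuous character over $\Phi_n$ therefore tend to $0$. Choose positive rationals $h_r\to0$, and put
\[
M_{r,n}f(\chi)=\frac1{|\Phi_n|}\sum_{a\in1+h_r\Phi_n}f(a\chi).
\]
As $r\to\infty$, the sets $1+h_r\Phi_n$ shrink to $1$ uniformly in $n$. We claim that if $\chi\in\Sigma^\circ$, $W(\chi)=W$, and $f$ is continuous on $\Sigma$, then
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\Big|M_{r,n}f(\chi)-\int f\,dm_{W,\chi|_W}\Big|=0.
\]
By the Stone--Weierstrass theorem it suffices to take $f(\chi)=\chi(x)$ and to compare with \eqref{e:m}. If $x\in W$, the claim follows from continuity of $s\mapsto\chi(sx)$. If $x\notin W$, then $u\mapsto\chi(uh_rx)$ is discontinuous, so $M_{r,n}f(\chi)\to0$ as $n\to\infty$.

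By \eqref{e:sig} and two applications of Fatou's lemma, $\int f\,d\sigma_W'\leq\int f\,d\sigma_W$ for all continuous $f\geq0$. Applying this to multiples of $|K_t|^2$ gives an inequality $|K_t|^2\sigma_W'\leq|K_t|^2\sigma_W$ between finite measures. Hence $\sigma_W'\leq\sigma_W$.

In particular, the continuous functions $\lambda\mapsto\int|K_t|^2dm_{W,\lambda}$ are $\rho_W$-integrable. At each point of $W^*$ one of them is positive, so $\rho_W$ is a Radon measure. The measures $\sigma_W'\leq\sigma_W$ have the same $\sigma$-finite image $\rho_W$, so they are equal. Equation \eqref{e:sig} gives \eqref{e:hom} for rational $a$. It extends to $\bQ_S^\times$ by testing against continuous functions with compact support.

Conversely, given the $\rho_W$, let $\sigma=\sum_W\int m_{W,\lambda}\,\rho_W(d\lambda)$. The map $\chi\mapsto a\chi$ sends $m_{W,\lambda}$ to $m_{W,a\lambda}$, so $\sigma$ satisfies \eqref{e:sig}. Since $|K_t|\leq|t_1\cdots t_d|\,|K_\one|$ for $t\in\bZ^d$, the right side of \eqref{e:spec} is finite, and by \eqref{e:sig} it is finite for rational $t,t'$ as well. It is positive semidefinite, and it is real by \eqref{e:sig} with $a=-1$. Let $X$ be the centered Gaussian field with this covariance. The increment $\Delta_tX(x)$ corresponds to the kernel $\chi(x)K_t(\chi)$, so $X$ has stationary increments. Since $K_{at}(\chi)=K_t(a\chi)$, equation \eqref{e:sig} gives \eqref{e:ss}. Finally, $X$ is drift-free because $\sigma$ is carried by $\Sigma^\circ$.
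\end{proof}

\end{document}
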